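# The value of delayed feedback in the MISO broadcast channel with hybrid CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a new outer bound on the degrees-of-freedom (DoF) region of the $K$-user MISO broadcast channel in which each user's channel state information at the transmitter (CSIT) alternates among perfect, delayed and absent. The bound holds for arbitrary codes, contains the bound of Rassouli, Hao and Clerckx, and can improve it by a factor of order $\ln K$. For any symmetric CSIT marginals, it determines the optimal three-user DoF region exactly, and the optimal $K$-user sum DoF within a factor $6/5$. It also shows that linear codes are DoF-optimal in all 27 fixed three-user CSIT configurations.

## 1. Model

A transmitter with $M\ge K\ge2$ antennas sends independent uniform messages $W_1,\dots,W_K$. User $i$ receives
$$Y_i(t)=g_i(t)^{\mathsf T}X(t)+Z_i(t),\qquad t=1,\dots,n.$$
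The noises are i.i.d. $\mathcal{CN}(0,1)$, and the channel vectors $g_i(t)\in\mathbb C^M$ are i.i.d. over users and time. Messages, channels and noises are independent. Receivers know all channels.

We assume that the channel law has a density, that $\beta=\mathbb E\|g\|^2<\infty$, and that for some $f<\infty$ the scalar $g^{\mathsf T}v$ has density at most $f$ for every unit vector $v$. Rayleigh fading is an example.

A *pattern* is a sequence of states $s(t)\in\{P,D,N\}^K$, known to everyone, in which each state $s$ has a limiting frequency $\lambda_s$. The input $X(t)$ is an arbitrary function of:

- the messages;
- the vectors $g_i(t')$ with $t'\le t$ and $s_i(t')=P$;
- the vectors $g_i(t')$ with $t'<t$ and $s_i(t')=D$.

The power constraint is $\sum_t\|X(t)\|^2\le n\rho$. The DoF region is the closure of the set of vectors $d=\lim_{\rho\to\infty}R(\rho)/\ln\rho$, with $R(\rho)$ achievable and measured in nats.

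Let $\lambda_Q^i$ be the frequency of $s_i=Q$, and put $\lambda_Q=\frac1K\sum_i\lambda_Q^i$. A pattern is *symmetric* if $\lambda_Q^i=\lambda_Q$ for all $i,Q$. Given $(\lambda_P,\lambda_D,\lambda_N)$, let $\mathcal D^*$ be the union of the DoF regions of all symmetric patterns with these marginals. Thus $\mathcal D^*$ is the best possible outer bound that depends only on these marginals. Let $d^*$ be the supremum of $\sum_i d_i$ over $\mathcal D^*$.

Write $[K]=\{1,\dots,K\}$ and $H_j=\sum_{k\le j}1/k$, with $H_0=0$.

## 2. Previous results and new results

### Previous results

The main theorem of Rassouli, Hao and Clerckx [1,2] states that, for every ordering $\sigma$ of the users and every $m\le K$,
$$\sum_{k\le m}\frac{d_{\sigma(k)}}k\le1+\sum_{k<m}\Big(\frac1k-\frac1m\Big)\lambda_P^{\sigma(k)},\tag{1}$$
$$\sum_{k\le m}d_{\sigma(k)}\le1+\sum_{k<m}\big(\lambda_P^{\sigma(k)}+\lambda_D^{\sigma(k)}\big).\tag{2}$$
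Inequality (1) also appears in Chen, Yang and Elia [3]. These inequalities describe $\mathcal D^*$ when $K=2$ [4], when $\lambda_D=0$, and when $\lambda_D\ge(H_K-1)\lambda_N$ [1]. To my knowledge, they remain the best outer bound in terms of marginals.

The papers [1,2] also give inequalities involving joint frequencies, such as
$$2d_1+2d_2+d_3\le2+\sum_{i=1}^2(\lambda_P^i+\lambda_D^i)+\sum_{s:\,s_1,s_2\ne N}\lambda_s.\tag{3}$$
This gives no further information about $\mathcal D^*$: when all users always share the same state, (3) is a sum of two instances of (2).

For *fixed* states, Lashgari, Tandon and Avestimehr [5] determined all three-user regions under the restriction to linear codes. For $PDD$ and $PPD$ the linear sum DoFs are $9/5$ and $9/4$, achieved by schemes of Amuru, Tandon and Shamai [6]. The best upper bounds for arbitrary codes that I know of are $17/9$ and $7/3$; see [5,6].

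### New results

Fix a state $s$, an ordering $\sigma$, and weights $\mu_1\ge\dots\ge\mu_K\ge0$. Put $S_k=\{\sigma(1),\dots,\sigma(k)\}$. Let $p_k$ and $q_k$ be the numbers of users of $S_k$ in states $P$ and $D$, respectively. Define
$$V_{s,\sigma,\mu}(k)=\mu_k(1+q_{k-1})+\sum_{l<k:\ s_{\sigma(l)}=P}\mu_l.$$
An *up-set* is a family $U$ of subsets of $[K]$ that is closed under taking supersets, with $\emptyset\notin U$ and $[K]\in U$. Put $\kappa(U,\sigma)=\min\{k:S_k\in U\}$.

**Theorem 1 (general bound).** For every pattern and every finitely supported random pair $(\sigma,\mu)$, each achievable DoF vector satisfies
$$\mathbb E\sum_{k=1}^K\mu_kd_{\sigma(k)}\le\sum_s\lambda_s\max_U\mathbb E\,V_{s,\sigma,\mu}\big(\kappa(U,\sigma)\big),$$
where the maximum is over up-sets. This implies (1), (2) and (3).

The maximum is outside the expectation, so one up-set must serve all orderings. This is what yields the next theorem. For $1\le\theta\le K$, define
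$$C(\theta)=\sum_{k=1}^K\min\Big(1,\frac\theta k\Big),\qquad B_\theta=\frac{\lambda_N+\theta\lambda_D}{C(\theta)},\qquad B=\min_{j\in[K]}B_j.$$
For integer $j$ we have $C(j)=j(1+H_K-H_j)$.

**Theorem 2 (sum DoF).**

**(a)** Every pattern, symmetric or not, satisfies
$$\sum_i d_i\le K(\lambda_P+B)=K\lambda_P+K\min_{j\in[K]}\frac{\lambda_N+j\lambda_D}{j(1+H_K-H_j)}.$$

**(b)** For all $K$ and all marginals, $K(\lambda_P+\frac56B)\le d^*\le K(\lambda_P+B)$.

**(c)** For symmetric marginals, the sum-DoF bound given by (1)–(2) is $K(\lambda_P+\min\{B_1,B_K\})$. It equals $d^*$ if and only if
$$\lambda_D\le\frac{\lambda_N}{K(K-1)}\qquad\text{or}\qquad\lambda_D\ge(H_K-1)\lambda_N.$$
In every other case, (a) is strictly stronger.

**(d)** If $\lambda_P=0$ and $F=K\lambda_D\to\infty$, then $d^*=(1+o(1))F/\ln F$, uniformly in $K$. At $\lambda_D=1/H_K$, the bound (1)–(2) is therefore too large by a factor $(1+o(1))\ln K$.

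**Theorem 3 (three users).** Let $K=3$ and $e_i=\max\{d_i-\lambda_P,0\}$. Then $\mathcal D^*$ consists exactly of the vectors $d\ge0$ such that, for every ordering $(a,b,c)$ of the users,
$$
\begin{aligned}
e_a+\tfrac12e_b+\tfrac13e_c&\le\lambda_N+\lambda_D,\\
e_a+e_b+\tfrac23e_c&\le\lambda_N+2\lambda_D,\\
e_a+e_b+e_c&\le\lambda_N+3\lambda_D.
\end{aligned}\tag{4}
$$
In particular, if $\lambda_P=0$, then $d^*=\min\{1+2\lambda_D,\ \frac98(1+\lambda_D),\ \frac{18}{11}\}$.

**Theorem 4 (fixed states).** Suppose $s(t)=s$ for all $t$. For any ordering $\sigma$, put $w_1=1$ and
$$w_{k+1}=\begin{cases}w_k,&s_{\sigma(k)}=N,\\ w_k\,q_k/(q_k+1),&s_{\sigma(k)}\ne N.\end{cases}$$
Then $\sum_kw_kd_{\sigma(k)}\le1$. Consequently, when the channel entries are i.i.d.:

- For $K=3$, the DoF region equals the linear DoF region in all 27 configurations. In particular, the sum DoFs of $PDD$ and $PPD$ are $9/5$ and $9/4$.
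- With one $D$ user, $p$ users in state $P$ and any number in state $N$, the sum DoF is $p+2^{-p}$.

The new contribution is the converse. The matching lower bounds combine known transmission schemes.

## 3. A projection lemma

The lemma below says that an independent random projection has nearly as much entropy as any fixed projection. It is a single-letter form of the aligned-image-sets result of Davoodi and Jafar [7]. We give a direct proof, modelled on Kaufman's energy proof of Marstrand's projection theorem [8].

**Lemma 5.** Let $X$ be a bounded random vector, let $g$ have the channel law, and let $Z,Z'\sim\mathcal{CN}(0,1)$, all independent. Put $c=2+\pi f$. For every fixed $b\in\mathbb C^M$ and $0<\varepsilon\le1$,
$$h(b^{\mathsf T}X+Z)-h(g^{\mathsf T}X+Z'\mid g)\le\ln\frac{3c}{\varepsilon}+2\ln(1+\|b\|^2)+\varepsilon\,\mathbb E\ln(3+\|X\|^2).$$

*Proof.* Let $\psi(z)=e^{-|z|^2}/\pi$. For fixed $v$, the density assumption gives $\mathbb E\psi(g^{\mathsf T}v+Z')\le\min\{1/\pi,f/\|v\|^2\}$. Hence
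$$\mathbb E\psi(g^{\mathsf T}v+Z')\le\frac{c}{\pi(2+\|v\|^2)}\le\frac{c(1+\|b\|^2)}{\pi(2+|b^{\mathsf T}v|^2)}.\tag{5}$$
Let $X'$ be an independent copy of $X$, and set
$$Y=b^{\mathsf T}X+Z,\qquad k(y)=\mathbb E\frac1{\pi(2+|y-b^{\mathsf T}X'|^2)}.$$
Given $g$, the density of $g^{\mathsf T}X+Z'$ at $z$ is $\mathbb E_{X'}\psi(z-g^{\mathsf T}X')$. Jensen's inequality conditional on $X$, followed by (5) with $v=X-X'$, gives
$$-h(g^{\mathsf T}X+Z'\mid g)\le\ln\big(c(1+\|b\|^2)\big)+\mathbb E\ln k(b^{\mathsf T}X).$$
Since $2+|x+z|^2\le(2+|x|^2)(2+|z|^2)$, we have $k(b^{\mathsf T}X)\le(2+|Z|^2)k(Y)$. Therefore
$$-h(g^{\mathsf T}X+Z'\mid g)\le\ln\big(3c(1+\|b\|^2)\big)+\mathbb E\ln k(Y).\tag{6}$$

Hölder's inequality with exponents $1+\varepsilon$ and $(1+\varepsilon)/\varepsilon$, applied for each value of $X'$, gives
$$\int_{\mathbb C}\frac{k(y)\,dy}{(2+|y|^2)^\varepsilon}\le\frac1\pi\int_{\mathbb C}\frac{dy}{(2+|y|^2)^{1+\varepsilon}}\le\frac1\varepsilon.$$
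Compare the law of $Y$ with the density proportional to $k(y)(2+|y|^2)^{-\varepsilon}$. Nonnegativity of relative entropy yields
$$h(Y)+\mathbb E\ln k(Y)\le\ln(1/\varepsilon)+\varepsilon\,\mathbb E\ln(2+|Y|^2).\tag{7}$$
Finally, Jensen's inequality over $Z$ gives $\mathbb E\ln(2+|Y|^2)\le\ln(1+\|b\|^2)+\mathbb E\ln(3+\|X\|^2)$. Adding (6) and (7) proves the lemma. ∎

## 4. Proof of Theorem 1

Add a virtual user $0$, always in state $N$, with independent channels and noises of the same laws. Statistically equivalent virtual receivers were used in [4], and two orderings were combined in [1]. Here we attach to each slot one monotone set function that controls all orderings at once.

### Notation

Fix a code of length $n$, with rates $R_i$ and error probability $P_e$. Let $G$ denote all channel vectors of users $0,\dots,K$. For disjoint sets $E,E'$ of pairs (user, time), and for $S\subseteq[K]$, put
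$$J_S(E\mid E')=h(Y_E\mid Y_{E'},W_S,G)-|E|\ln(\pi e).$$
These quantities are finite, obey the chain rule, and do not increase when $S$ or $E'$ grows. They vanish for $S=[K]$, because the messages and $G$ determine the inputs. In particular, they are nonnegative.

Define
$$L_i=\{(i,t):t\le n\},\qquad \mathcal F_S=\{(i,t):i\in S,\ s_i(t)=D,\ t\le n\}.$$
Let $A_t(S)$ be the part of $L_0\cup\mathcal F_S$ at time $t$, and let $A_{\le t}(S)$ be its part up to time $t$. Put
$$\phi(S)=J_S(L_0\cup\mathcal F_S),\qquad a_t(S)=J_S\big(\{(0,t)\}\mid A_{\le t}(S)\setminus\{(0,t)\}\big).$$
The function $a_t$ is nonincreasing in $S$, and $a_t([K])=0$. By the chain rule, $\phi(\emptyset)=\sum_ta_t(\emptyset)$.

### Two entropy inequalities

**Lemma 6.** $\displaystyle\phi(S)\ge\sum_t|A_t(S)|\,a_t(S)$.

*Proof.* The chain rule and additional conditioning give
$$\phi(S)\ge\sum_t\sum_{x\in A_t(S)}J_S\big(\{x\}\mid A_{\le t}(S)\setminus\{x\}\big).$$
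We show that each summand equals $a_t(S)$. For $x=(0,t)$ this is the definition. Otherwise $x=(i,t)$ with $s_i(t)=D$.

Channels after time $t$ are independent of all the other variables in the summand, so we may remove them from the conditioning. Now exchange $(g_i(t),Z_i(t))$ with $(g_0(t),Z_0(t))$. This preserves the joint law and leaves $X(1),\dots,X(t)$ unchanged. It exchanges $Y_i(t)$ with $Y_0(t)$ and only permutes the conditioned channels. The summand therefore equals $a_t(S)$. ∎

Set
$$\eta=\ln\big(3c\ln(3+\rho)\big)+2\ln(1+\beta)+1,\qquad r_i=(1-P_e)nR_i-\ln2-n\eta.$$

**Lemma 7.** If $i\in S$ and $T=S\setminus\{i\}$, then
$$r_i\le\phi(T)-\phi(S)+\sum_{t:\,s_i(t)\ne N}a_t(S).$$

*Proof.* Give user $i$ the messages $W_T$ and the outputs indexed by $\mathcal F_T$. Fano's inequality gives
$$(1-P_e)nR_i-\ln2\le J_T(L_i\cup\mathcal F_T)-J_S(L_i\cup\mathcal F_T).\tag{8}$$

*The first term.* Replace user $i$ by user $0$ one slot at a time. For $0\le t\le n$, let
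$$E_t=\{(0,t'):t'\le t\}\cup\{(i,t'):t'>t\}\cup\mathcal F_T.$$
For $t\ge1$, let $\Omega_t$ consist of $W_T$, the outputs indexed by $E_{t-1}\cap E_t$, and all channels except $g_0(t)$. The triple $(g_0(t),Z_0(t),Z_i(t))$ is independent of $(X(t),\Omega_t)$, because the encoder never sees $g_0$ or any noise. Hence
$$J_T(E_{t-1})-J_T(E_t)=h(Y_i(t)\mid\Omega_t)-h(Y_0(t)\mid\Omega_t,g_0(t)).$$
Apply Lemma 5 conditionally on $\Omega_t$, with $b=g_i(t)$ and $\varepsilon=1/\ln(3+\rho)$. Summing over $t$, and using Jensen's inequality and the power constraint, we get
$$J_T(L_i\cup\mathcal F_T)\le\phi(T)+n\eta.\tag{9}$$

*The second term.* For $l\in\{0,i\}$, let $N_l=\{(l,t):s_i(t)=N\}$. Then
$$J_S(L_i\cup\mathcal F_T)\ge J_S(N_i\cup\mathcal F_S)=J_S(N_0\cup\mathcal F_S).$$
The inequality discards the outputs of user $i$ in its $P$ slots. For the equality, exchange the channels and noises of users $i$ and $0$ at every time with $s_i(t)=N$. This changes no input and no output indexed by $\mathcal F_S$.

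Next,
$$\phi(S)-J_S(N_0\cup\mathcal F_S)=J_S(L_0\setminus N_0\mid N_0\cup\mathcal F_S).$$
Expand the right side in time order. The conditioning in the term for time $t$ includes $A_{\le t}(S)\setminus\{(0,t)\}$, so that term is at most $a_t(S)$. Thus
$$J_S(L_i\cup\mathcal F_T)\ge\phi(S)-\sum_{t:\,s_i(t)\ne N}a_t(S).\tag{10}$$
Substituting (9) and (10) in (8) proves the lemma. ∎

### Decomposition into up-sets

Fix $\sigma$. Sum Lemma 7 along $S_1\subset\dots\subset S_m$, and apply Lemma 6 to $\phi(S_m)$. This gives
$$\sum_{k\le m}r_{\sigma(k)}\le\sum_t\mathcal L_m^{s(t),\sigma}(a_t),\tag{11}$$
where $\mathcal L_m^{s,\sigma}$ is the linear functional
$$\mathcal L_m^{s,\sigma}(a)=a(\emptyset)-(1+q_m)a(S_m)+\sum_{k\le m:\ s_{\sigma(k)}\ne N}a(S_k).$$

For an up-set $U$, let $\chi_U(S)=\mathbf 1\{S\notin U\}$ and $\kappa=\kappa(U,\sigma)$. Direct substitution gives
$$\mathcal L_m^{s,\sigma}(\chi_U)=\begin{cases}p_m,&m<\kappa,\\1+q_{\kappa-1}+p_{\kappa-1},&m\ge\kappa.\end{cases}$$
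With $\mu_{K+1}=0$, summation by parts then gives
$$\sum_{m=1}^K(\mu_m-\mu_{m+1})\mathcal L_m^{s,\sigma}(\chi_U)=V_{s,\sigma,\mu}(\kappa).\tag{12}$$

For $0\le u<a_t(\emptyset)$, the family $U_{t,u}=\{S:a_t(S)\le u\}$ is an up-set that does not depend on $(\sigma,\mu)$. Moreover,
$$a_t=\int_0^{a_t(\emptyset)}\chi_{U_{t,u}}\,du.$$
Multiply (11) by $\mu_m-\mu_{m+1}\ge0$, sum over $m$, use (12), and average over $(\sigma,\mu)$. Writing $\Gamma(s)=\max_U\mathbb E V_{s,\sigma,\mu}(\kappa(U,\sigma))\ge0$, we obtain
$$\mathbb E\sum_k\mu_kr_{\sigma(k)}\le\sum_t\Gamma(s(t))\,a_t(\emptyset).$$

Let $\rho_t=\mathbb E\|X(t)\|^2$. The Gaussian entropy bound gives
$$a_t(\emptyset)\le\ln(1+\beta\rho_t)\le\ln(1+\beta\rho)+\rho_t/\rho.$$
Consequently,
$$\frac1n\,\mathbb E\sum_k\mu_kr_{\sigma(k)}\le\frac{\ln(1+\beta\rho)}n\sum_t\Gamma(s(t))+\max_s\Gamma(s).\tag{13}$$
Let $n\to\infty$ with $P_e\to0$, divide by $\ln\rho$, and let $\rho\to\infty$. Since $\eta=O(\ln\ln\rho)$, the inequality of Theorem 1 follows. We derive (1)–(3) from it in Section 5. ∎

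The bound also holds for random states with law $(\lambda_s)$ that are independent of the messages, channels and noises. Reveal the state sequence to everyone and average (13) over it.

## 5. Evaluating the bound

We drop the subscripts of $V$. If $\mu_k=0$ for all $k>m$, then $V(k)\le V(m)$ for all $k>m$.

### 5.1 Recovering (1) and (2)

Take $\sigma$ deterministic and $\mu_k=0$ for $k>m$.

First let $\mu_k=1/k$ for $k\le m$. Since $1+q_{k-1}\le k-p_{k-1}$, for $k\le m$ we have
$$V(k)\le1+\sum_{l<k:\,s_{\sigma(l)}=P}\Big(\frac1l-\frac1k\Big)\le1+\sum_{l<m:\,s_{\sigma(l)}=P}\Big(\frac1l-\frac1m\Big).$$
This gives (1). If instead $\mu_k=1$ for $k\le m$, then $V(k)\le1+p_{m-1}+q_{m-1}$, which gives (2).

### 5.2 Two orderings

Choose $\sigma$ uniformly from $(1,2,3,\dots)$ and $(2,1,3,\dots)$, and let $\mu=(1,1,w,0,\dots)$ with $0\le w\le1$. Let $p$ and $q$ count the states $P$ and $D$ among users $1,2$.

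If $\{1,2\}\in U$, then $\kappa\le2$ for both orderings, so $\mathbb EV(\kappa)\le1+(p+q)/2$. Otherwise $\kappa\ge3$ for both, so $V(\kappa)\le w(1+q)+p$. Hence
$$d_1+d_2+wd_3\le\sum_s\lambda_s\max\Big\{1+\frac{p+q}2,\ w(1+q)+p\Big\}.$$

For $w=1/2$, the second entry exceeds the first only when $p=2$, and then by $1/2$. This proves (3), even with its last sum restricted to $s_1=s_2=P$.

For $w=2/3$, both entries are at most $1+q/2+5p/6$, because $p+q\le2$. Therefore
$$d_1+d_2+\tfrac23d_3\le1+\tfrac12(\lambda_D^1+\lambda_D^2)+\tfrac56(\lambda_P^1+\lambda_P^2).\tag{14}$$

### 5.3 Proof of Theorem 2(a)

Let $\sigma$ be uniform over all orderings, and let $\mu_k=\min(1,\theta/k)$. Fix $s$ and $U$. The event
$$\{\kappa=k\}=\{S_{k-1}\notin U,\ S_k\in U\}$$
is invariant under permutations of the first $k-1$ positions. So for $l<k$ and each state $Q$,
$$\Pr(\kappa=k,\ s_{\sigma(l)}=Q)=\Pr(\kappa=k,\ s_{\sigma(1)}=Q).$$
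It follows that
$$\mathbb EV(\kappa)=\mathbb E\Big[\mu_\kappa+\mathbf 1\{s_{\sigma(1)}=D\}(\kappa-1)\mu_\kappa+\mathbf 1\{s_{\sigma(1)}=P\}\sum_{l<\kappa}\mu_l\Big].$$
The bracket is at most $1$, $\theta$ or $C(\theta)$ when $s_{\sigma(1)}$ is $N$, $D$ or $P$, respectively. Theorem 1 now gives
$$\frac{C(\theta)}K\sum_i d_i\le\lambda_N+\theta\lambda_D+C(\theta)\lambda_P.$$
Taking $\theta=1,\dots,K$ proves (a). ∎

### 5.4 Proof of Theorem 4

Take $\sigma$ deterministic and $\mu_k=w_k$. Then $V(1)=1$, and
$$V(k+1)-V(k)=w_{k+1}(1+q_k)-w_k(1+q_{k-1})+w_k\mathbf 1\{s_{\sigma(k)}=P\}.$$
This is zero for each of the three values of $s_{\sigma(k)}$. Thus $V\equiv1$, and $\sum_kw_kd_{\sigma(k)}\le1$.

Let $\mathcal P,\mathcal D,\mathcal N$ be the sets of users in the three states, and write $d(S)=\sum_{i\in S}d_i$. Theorem 1 of [5] states that, for $K=3$, the linear DoF region is the subset of $[0,1]^3$ defined by:

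1. $d(\mathcal N)+d_i\le1$ for $i\notin\mathcal N$.
2. $d(\mathcal N)+d_i+\sum_l2^{-l}d_{i_l}\le1$, for $i\in\mathcal D$ and every ordering $(i_l)$ of $(\mathcal P\cup\mathcal D)\setminus\{i\}$.
3. $d(\mathcal N)+\sum_ld_{i_l}/l+d(\mathcal P)/3\le1$, for every ordering $(i_l)$ of $\mathcal D$.

We derive each of these for arbitrary codes. Always put $\mathcal N$ first, so that its users and the next user have weight $1$.

For the first two families, put $i$ next. If $i\in\mathcal D$, each subsequent weight is at least half the preceding one, as required.

For the third family, put $\mathcal D$ next and $\mathcal P$ last. Write $q=|\mathcal D|$ and $p=|\mathcal P|$. The users of $\mathcal D$ receive weights $1,1/2,\dots,1/q$. If $p\ge1$, the weights on $\mathcal P$ sum to
$$1-\Big(\frac q{q+1}\Big)^p\ge\frac p{p+q}\ge\frac p3,$$
by Bernoulli's inequality (trivially if $q=0$). Averaging over the orderings of $\mathcal P$ gives the third family.

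Finally, let $K$ be arbitrary and $q=1$. The same ordering gives
$$d(\mathcal N)+d(\mathcal D)+\sum_{l=1}^p2^{-l}d_{i_l}\le1,$$
where $(i_l)$ enumerates $\mathcal P$. Adding the inequalities $(1-2^{-l})d_{i_l}\le1-2^{-l}$ gives $\sum_i d_i\le p+2^{-p}$. This is the linear sum DoF established in [5], so it is achievable. ∎

## 6. Achievability

### 6.1 Building blocks

We use finite linear block schemes that are almost surely decodable without noise. Such a scheme achieves its symbol rates as DoF, by the following standard argument.

Rescale each slot's precoder to norm at most one, and use symbols uniform on a disc of radius proportional to $\sqrt\rho$. Each receiver recovers its symbols plus Gaussian noise whose covariance is almost surely finite and does not depend on $\rho$. On the event that this covariance is below a fixed constant, each symbol carries $\ln\rho-O(1)$ nats. Code across independent blocks and let the constant grow.

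A scheme has *cost* $(\tau,\delta)$ if, per symbol delivered to each user it serves, it takes $\tau$ slots and puts each user in state $D$ in at most $\delta$ slots. We use two schemes for $m$ users.

**Truncated Maddah-Ali–Tse scheme.** An order-$i$ symbol is one wanted by a specified set of $i$ users. Phase $i$ of [9] has the following properties (see also [1, Lemma 3]):

- It takes $m-i+1$ order-$i$ symbols for each $i$-set.
- It uses one slot per $i$-set, with delayed CSIT from the $m-i$ users outside that set.
- It produces $i$ order-$(i+1)$ symbols for each $(i+1)$-set. Delivering these makes its input symbols decodable.

Start with one symbol per user. By induction, phase $i$ receives $(m-i+1)/i$ symbols in total and lasts $1/i$ slots; repetition makes these numbers integral. Run phases $1,\dots,r-1$, then broadcast the order-$r$ symbols one per slot without feedback. The cost is
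$$\tau_r=H_{r-1}+\frac{m-r+1}r,\qquad\delta_r=H_{r-1}-\frac{r-1}m,\qquad1\le r\le m.\tag{15}$$
The case $r=1$ is time division, with cost $(m,0)$. The case $r=m$ is the full scheme, with cost $(H_m,H_m-1)$.

**One-shot scheme.** This scheme appears in [9] for two users and, for the MISO interference channel, in [10]. In one slot with all $m$ users in state $D$, send $\sum_lu_l$ on $m$ antennas, where $u_l\in\mathbb C^m$ holds $m$ symbols for user $l$. Then broadcast the $m(m-1)$ scalars $g_i^{\mathsf T}u_l$, $i\ne l$, without feedback.

User $l$ cancels the interference in its first observation. It then knows $g_i^{\mathsf T}u_l$ for every $i$, and decodes $u_l$. The cost is
$$\big(m-1+1/m,\ 1/m\big).\tag{16}$$

**Time sharing.** Suppose a nonnegative combination of these schemes delivers a vector $e$ at total cost
$$\tau\le\lambda_N+\lambda_D,\qquad\delta\le\lambda_D.\tag{17}$$
Use zero forcing in a fraction $\lambda_P$ of the slots, with all users in state $P$. Run the combination in the other slots, leaving spare slots idle. Change unused $N$ entries to $D$ until each user has the prescribed marginals. This shows that $(\lambda_P+e_i)_i\in\mathcal D^*$.

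### 6.2 Proof of Theorem 3

By rearrangement, it suffices to consider $d_1\ge d_2\ge d_3$ and $(a,b,c)=(1,2,3)$.

*Converse.* Let $m$ be the number of positive $e_i$. The case $m=0$ is trivial. The $j$th inequality of (4) reads
$$\sum_{k\le m}\min(1,j/k)(d_k-\lambda_P)\le\lambda_N+j\lambda_D.$$
For $j=1$ this is (1). For $j\ge m$ it follows from (2), which bounds the left side by $\lambda_N+m\lambda_D$. The only remaining case is $(j,m)=(2,3)$, which is (14).

*Achievability.* Write
$$e=(e_1-e_2)(1,0,0)+(e_2-e_3)(1,1,0)+e_3(1,1,1).$$
We can deliver these three layers in three ways.

| Method | $\tau$ | $\delta$ |
|---|---|---|
| I. Full Maddah-Ali–Tse scheme on each layer | $e_1+e_2/2+e_3/3$ | $e_2/2+e_3/3$ |
| II. One-shot scheme on the last layer, time division on the others | $e_1+e_2+e_3/3$ | $e_3/3$ |
| III. Time division on all layers | $e_1+e_2+e_3$ | $0$ |

If $\lambda_D\ge e_2/2+e_3/3$, use I. The first inequality of (4) gives (17).

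If $e_3/3\le\lambda_D\le e_2/2+e_3/3$, mix I and II so that $\delta=\lambda_D$. Both have $\tau+\delta=e_1+e_2+2e_3/3$, so the second inequality gives (17).

If $\lambda_D\le e_3/3$, mix II and III so that $\delta=\lambda_D$. Both have $\tau+2\delta=e_1+e_2+e_3$, so the third inequality gives (17).

Since $d_i\le\lambda_P+e_i$, we conclude that $d\in\mathcal D^*$. ∎

### 6.3 Proof of Theorem 2(b)

We first record two facts for real $\theta\in[1,K]$. The function $C$ is affine between consecutive integers, so $B_\theta$ is monotone there, and hence $B\le B_\theta$. Also,
$$C(\theta)\ge\int_1^{K+1}\min(1,\theta/x)\,dx=\theta-1+\theta\ln\frac{K+1}\theta.\tag{18}$$

If $\lambda_D\ge(H_K-1)\lambda_N$, the full scheme delivers $B_1=(\lambda_N+\lambda_D)/H_K$ per user within the budget (17), and we are done.

Otherwise, use (15) with $m=K$. For $2\le r\le K$,
$$\tau_{r-1}-\tau_r=\frac{K-r+1}{r(r-1)}=\frac Kr(\delta_r-\delta_{r-1})>0.\tag{19}$$
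Thus $\delta_r/\tau_r$ increases from $0$ to $1-1/H_K$. For some $r\ge2$ and $x,y\ge0$, we can therefore write
$$(\lambda_N+\lambda_D,\ \lambda_D)=x(\tau_{r-1},\delta_{r-1})+y(\tau_r,\delta_r).$$
Put $u=K/r\ge1$ and $\theta=1+u\le K$. By (19), the two schemes have the same value of $\tau+u\delta$, namely
$$I=u(1+H_{r-1})+H_{r-1}-2+2/r.$$
The mixture delivers $x+y=(\lambda_N+\theta\lambda_D)/I$ per user. It remains to prove that $I\le\frac65C(\theta)$.

By (18),
$$C(\theta)\ge u+(u+1)\ln r+(u+1)\ln\Big(1-\frac{1-1/r}{u+1}\Big).$$
The last term increases with $u$. Evaluating it at $u=1$ gives
$$C(\theta)\ge u(1+\ln r)+c_r,\qquad c_r=\ln\frac{(r+1)^2}{4r}\ge0.\tag{20}$$

We use the standard estimate $H_{r-1}\le\ln r+\gamma-\frac1{2r}$, where $\gamma<0.578$ is Euler's constant. Since $\gamma-2<-\ln4$, and $2\ln(1+1/r)\ge\frac3{2r}$ for $r\ge2$,
$$H_{r-1}-2+2/r\le\ln r+\gamma-2+\frac3{2r}\le c_r.\tag{21}$$
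The function $(1+\ln r)/5+1/(2r)$ is minimized over $r>0$ at $r=5/2$, where it exceeds $0.583>\gamma$. The same estimate therefore gives
$$1+H_{r-1}\le\tfrac65(1+\ln r).\tag{22}$$
Combining (20)–(22) gives $I\le\frac65C(\theta)$. Hence $x+y\ge\frac56B_\theta\ge\frac56B$. ∎

For $r=K$ we have $\theta=2$ and $I=2H_K-1=C(2)$. So for every $K\ge3$, the new bound $K(\lambda_P+B_2)$ is attained throughout the interval
$$\frac{\delta_{K-1}}{\tau_{K-1}}\le\frac{\lambda_D}{\lambda_N+\lambda_D}\le1-\frac1{H_K}.$$

### 6.4 Proof of Theorem 2(c)

For symmetric marginals, the polytope (1)–(2) is invariant under permutations of the users. Its sum is therefore maximized at a point with all $d_i=\lambda_P+x$. The constraints become
$$x\le(\lambda_N+\lambda_D)/H_m,\qquad x\le\lambda_N/m+\lambda_D.$$
These are strongest at $m=K$, which gives $x=\min\{B_1,B_K\}$.

Since $C(j+1)-C(j)=H_K-H_j$, the difference $B_{j+1}-B_j$ has the sign of $j\lambda_D-(H_K-H_j)\lambda_N$. Thus, if
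$$\frac{\lambda_N}{K(K-1)}<\lambda_D<(H_K-1)\lambda_N,$$
then $B_2<B_1$ and $B_{K-1}<B_K$. In this range (a) is strictly stronger than (1)–(2).

If $\lambda_D\ge(H_K-1)\lambda_N$, the value $B_1$ is achieved as in Section 6.3.

If $\lambda_D\le\lambda_N/(K(K-1))$, deliver $K\lambda_D$ per user by the one-shot scheme, and $\lambda_N/K-(K-1)\lambda_D$ per user by time division. By (16), this meets (17) with equality and delivers $\lambda_N/K+\lambda_D=B_K$ per user. ∎

### 6.5 Proof of Theorem 2(d)

Assume $F\ge3$. For the upper bound, put $z=F/\ln F\in(1,K]$ and $\theta=K/z$. By (18), $C(\theta)\ge\theta\ln z$. Hence
$$d^*\le KB_\theta\le\frac{z+F}{\ln z}=(1+o(1))\frac F{\ln F}.$$

For the lower bound, use (15) with $m=K$ and $r=\lceil F\rceil$ to deliver $x=\lambda_D/(1+H_{r-1})$ per user. Then $x\delta_r\le\lambda_D$, and
$$x\tau_r\le\frac{\lambda_DH_{r-1}+F/r}{1+H_{r-1}}\le1.$$
So (17) holds, and $d^*\ge F/(1+H_{r-1})\ge F/(2+\ln F)$.

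At $\lambda_D=1/H_K$, inequalities (1)–(2) give the sum bound
$$\min\{K/H_K,\ 1+(K-1)/H_K\}=F.$$
Here $\ln F\sim\ln K$, which proves the last assertion. ∎

## 7. What remains open

For $K\ge4$ and intermediate values of $\lambda_D/\lambda_N$, we determine $d^*$ only within a factor $6/5$. Theorem 3 optimizes over patterns with given symmetric marginals. We do not claim that Theorem 1 is tight for every individual alternating pattern.
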